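\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\ad}{\textsc{ad}}
\newcommand{\bm}{\textsc{bm}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
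\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title[The harmonic bound for multiple cakes]{Coherent random choices and the harmonic bound for multiple cakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $d$ cakes are cut into $n_1,\dots,n_d$ pieces, and that each of $p$ players wants one piece of every cake. Let $h=(\sum_i 1/n_i)^{-1}$. We prove that the number of players who can always be served is $\min(p,\lceil(1+o(1))h\rceil)$ whenever each cake contributes a vanishing share of the sum, and that it is within an absolute constant factor of $\min(p,\lceil h\rceil)$ for all values of the parameters. The same is true of matchings in fractionally balanced hypergraphs. The proof rests on a selection theorem, which allows a probabilistic construction to be carried out coherently over a whole polytope. We also use it to show that the logarithmic bound of Nyman, Su and Zerbib on covering shifts is asymptotically sharp.
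\end{abstract}

\maketitle

\section{Introduction}

One cake, cut into $n$ intervals, is enough for $n$ players: under mild assumptions there is a partition in which they accept distinct pieces \cite{stromquist,gale}. If there are several cakes, and every player wants a piece of each, more cutting is needed. For example, Cloutier, Nyman and Su \cite{CNS}, who introduced the problem, found two players who cannot both be served from three cakes cut into three pieces each. How many players can be served in general? We answer this up to a constant factor for all values of the parameters, and up to a factor $1+o(1)$ when no single cake is a bottleneck.

Our terminology mostly follows Aharoni, Berger, Briggs, Segal-Halevi and Zerbib \cite{ABBSZ}. A cake is a copy of $[0,1]$. A partition of $d$ cakes into $n_1,\dots,n_d$ intervals is a point $x$ of $\cp=\prod_{i=1}^d\Delta_{n_i-1}$, where $x_i(a)$ is the length of piece $a$ of cake $i$. A \emph{bundle} is a vector $u\in\prod_i[n_i]$. It is \emph{available} at $x$ if $x_i(u_i)>0$ for all $i$. Two bundles are \emph{disjoint} if they differ in every coordinate.

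\begin{definition}
A \emph{KKM cover} of $\cp$ is a family of closed sets $A_u$, one for each bundle, such that every $x\in\cp$ lies in $A_u$ for some $u$ available at $x$. A player with this cover \emph{accepts} $u$ at the partitions in $A_u$.
\end{definition}

\begin{notation}
We write $\ad(p;n_1,\dots,n_d)$ for the largest $m$ such that, for any $p$ players with KKM covers, there is a partition at which $m$ of them accept pairwise disjoint bundles.

A partite hypergraph is \emph{fractionally balanced} if it has non-negative edge weights, not all zero, whose degrees are constant on each side. We write $\bm(p,n_1,\dots,n_d)$ for the least matching number of such a hypergraph with sides of sizes $p,n_1,\dots,n_d$. Throughout,
\[
h=\frac1{1/n_1+\dots+1/n_d}.
\]
\end{notation}

The known positive results combine a theorem of KKM type with the rounding of a fractional matching. Lebert, Meunier and Carbonneaux \cite{LMC} treated two players and any number of cakes. Nyman, Su and Zerbib \cite{NSZ} proved that $\ad(p;n,\dots,n)\ge n/(d-1)$ for $d\ge2$ and $p>d(n-1)$. In \cite{ABBSZ} it is shown that
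\begin{equation}\label{eq:bmad}
\ad(p;n_1,\dots,n_d)\ge\bm(p,n_1,\dots,n_d),
\end{equation}
and that $\bm(p,n_1,n_2)\ge\min(p,\ceil h)$ if $p\le n_1$ and $n_1$ divides $n_2$. A theorem of Aharoni, Berger and Meshulam \cite{ABM} readily extends this harmonic bound to all parameters.

\begin{proposition}\label{prop:lower}
$\bm(p,n_1,\dots,n_d)\ge\min(p,\ceil h)$.
\end{proposition}

Much less is known in the other direction. Besides the small examples of \cite{CNS}, there are two families of examples with two cakes in \cite{ABBSZ}. For many cakes, the best bound we know of comes from the theory of $d$-intervals. Matou\v{s}ek's construction \cite{matousek}, combined with the reduction in \cite{ABBSZ}, gives $\ad(p;n,\dots,n)=1$ for $n\le cd/\log^2d$. Pabbaraju \cite{pabbaraju} recently removed the logarithmic losses from a related problem on set pairs. Both works concern orders of magnitude only.

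Our main result is that the harmonic bound is the truth.

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma$ such that the following holds for $0<\varepsilon\le\frac12$ and all $p,d,n_1,\dots,n_d$. If $n_i\ge h\exp\exp(\varepsilon^{-\gamma})$ for every $i$, then
\[
\ad(p;n_1,\dots,n_d)\le\min\big(p,\ceil{(1+\varepsilon)h}\big).
\]
\end{theorem}

The hypothesis says that each cake contributes a small share of $\sum_i1/n_i$. The ratios between the numbers $n_i$ are unrestricted. Some such hypothesis is needed, since $\ad(2n-1;n,n)=n=2h$.

\begin{corollary}\label{cor:main}\hfill
\begin{enumerate}
\item There is an absolute constant $c$ such that, for all values of the parameters,
\[
\min(p,\ceil h)\le\bm(p,n_1,\dots,n_d)\le\ad(p;n_1,\dots,n_d)\le\min(p,\ceil{ch}).
\]
\item As $d\to\infty$, $\ad(p;n,\dots,n)=\min(p,\ceil{(1+o(1))n/d})$, uniformly in $p$ and $n$.
\item For all large $n$, $\bm(n,\dots,n)=2$ when there are $n$ arguments.
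\end{enumerate}
\end{corollary}

Part (2) shows that the bound $n/(d-1)$ of \cite{NSZ} is asymptotically sharp. Part (3) was conjectured, for all $n\ge2$, in \cite{ABBSZ}.

To bound $\bm$ from above, one design-like hypergraph suffices. To bound $\ad$ we need such a hypergraph at every partition, and the hypergraphs at nearby partitions must fit together. The following theorem makes this possible.

\begin{definition}
Let $X$ be a topological space and $\Omega$ a finite set. A family $(\cf_x)_{x\in X}$ of subsets of $\Omega^m$ is \emph{open} if $\{x\mid\omega\in\cf_x\}$ is open for every $\omega$. A \emph{selection} from it is an open cover $(U_\omega)_{\omega\in\Omega^m}$ of $X$ such that $\omega\in\cf_x$ whenever $x\in U_\omega$. The \emph{jump} of the selection is the largest Hamming distance $\dist(\omega,\omega')$ with $U_\omega\cap U_{\omega'}\ne\emptyset$.
\end{definition}

\begin{theorem}[Selection theorem]\label{thm:selection}
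Let $X$ be a compact polyhedron of dimension at most $N$, where $N\ge1$. Let $\mu_x$ be a product probability measure on $\Omega^m$ depending continuously on $x\in X$, and let $(\cf_x)$ be an open family with $\mu_x(\cf_x)\ge\frac12$ for all $x$. Then $(\cf_x)$ has a selection with jump at most $30N^{1/4}m^{3/4}$.
\end{theorem}

The bound depends neither on $|\Omega|$ nor on how fast $\cf_x$ and $\mu_x$ vary. This allows us to apply the theorem repeatedly, each time to data produced by the previous application.

Our second application is to covering. Suppose that $d$ days are divided into $n$ shifts each. Each of at least $d(n-1)+1$ employees has closed preference sets, always accepts some bundle of shifts, and takes an empty shift on each day that has one. Nyman, Su and Zerbib \cite{NSZ} proved that, for some division, at most $n(1+\ln d)$ employees cover all the shifts. The logarithm is necessary, and so is its coefficient when $n$ is large.

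\begin{theorem}\label{thm:shifts}
Let $0<\varepsilon\le\frac12$, let $d$ be large in terms of $\varepsilon$, and let $n\ge2$. There are preferences as above, common to all employees, such that at no division can all the shifts be covered by $(1-\varepsilon)(n-1)\ln d$ or fewer acceptable bundles.
\end{theorem}

Theorem \ref{thm:selection} is proved in Section \ref{sec:tools}, and Proposition \ref{prop:lower} in Section \ref{sec:lower}. Section \ref{sec:intersecting} contains the main construction. Section \ref{sec:upper} derives Theorem \ref{thm:main} from it. Section \ref{sec:shifts}, which proves Theorem \ref{thm:shifts}, depends only on Section \ref{sec:tools}.

\section{Topological tools}\label{sec:tools}

We use three standard operations in a compact metric space. A finite open cover can be \emph{shrunk} to a closed cover. Finitely many closed sets can be \emph{thickened} to open sets with the same intersection pattern, inside any prescribed neighborhoods. Finally, suppose that every point has a neighborhood on which some object is valid. To \emph{patch} these objects is to choose finitely many of them, indexed by $a$, and a partition of unity $(\varphi_a)$, so that object $a$ is valid wherever $\varphi_a>0$.

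\begin{lemma}\label{lem:field}
Let $X'$ be a closed subset of a compact polyhedron of dimension at most $N$, and let $c>0$. Let $T(x)$, $x\in X'$, be a continuous family of symmetric $\nu\times\nu$ matrices, each with at least $N+1$ eigenvalues that are at most $-c$. Then there is a continuous unit vector $u(x)$ with $u(x)^{\top}T(x)u(x)\le-c/2$ on $X'$.
\end{lemma}

\begin{proof}
Apply the function $\lambda\mapsto\max(0,-\lambda-c/2)$ to $T(x)$. This gives a continuous family of matrices $S(x)$ of rank at least $N+1$, whose images are spanned by eigenvectors of $T(x)$ with eigenvalues below $-c/2$. It suffices to find a continuous $f:X'\to\R^\nu$ with $Sf$ nowhere zero, and to put $u=Sf/|Sf|$.

Cover $X'$ by finitely many closed sets $X_k$, on each of which some fixed $N+1$ rows of $S(x)$ are independent. Let $S_k(x)$ be the matrix of these rows. The maps $f$ for which $S_kf$ has no zero on $X_k$ form an open subset of $C(X',\R^\nu)$. This subset is also dense. Indeed, since the dimension is at most $N$, an arbitrarily small perturbation of $S_kf:X_k\to\R^{N+1}$ avoids $0$. We lift the perturbation by a continuous right inverse of $S_k$, and extend it to $X'$ by Tietze's theorem. Finitely many dense open sets have a common element.
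\end{proof}

To prove the selection theorem, we deform $\mu_x$ into a product measure that is almost a point mass, while keeping it close to $\cf_x$. The deformation follows directions of negative curvature, an idea we borrow from Subag \cite{subag}. The statement itself is in the spirit of Gromov's waist inequality \cite{gromov}.

\begin{proof}[Proof of Theorem \ref{thm:selection}]
We may assume that $m\ge N$ and $|\Omega|\ge2$. Put
\[
\kappa=(N/m)^{1/4},\qquad k=N+2,\qquad H_0=k+2+\sqrt{km}/\kappa .
\]
By the Efron--Stein inequality \cite{ES}, a $1$-Lipschitz function on $\Omega^m$ has variance at most $m/2$ under any product measure.

\smallskip
\textbf{Step 1: a potential.}
Every $x_0$ has a neighborhood on which $\cf_x\supseteq\cf_{x_0}$ and $\mu_x(\cf_{x_0})>\frac13$. Patch, and put $F_x(\omega)=\sum_a\varphi_a(x)\dist(\omega,\cf_{x_a})$. This function is continuous in $x$, is $1$-Lipschitz in $\omega$, and is at least $\dist(\omega,\cf_x)$. A variable that vanishes with probability at least $\frac13$ and has variance at most $m/2$ has mean at most $2\sqrt m$. Hence $\E_{\mu_x}F_x\le2\sqrt m$.

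Let $Y$ be the polytope of product measures $y=(y_1,\dots,y_m)$ on $\Omega^m$. Define
\[
F(x,y)=\E_yF_x,\qquad H(y)=\sum_{j=1}^m(1-|y_j|^2),\qquad\Psi=F+\kappa H,
\]
where $|\cdot|$ is the Euclidean norm. Note that $H(y)$ is the expected distance between two independent samples from $y$. The function $F$ is affine in each $y_j$.

\smallskip
\textbf{Step 2: many directions of descent.}
Order $\Omega$. Put $\vartheta=1/(2m|\Omega|)$ and $\tilde y_j(a)=\max(y_j(a)-\vartheta,0)$. Let $\R^\nu$ have a basis indexed by the triples $(j,a,b)$ with $j\in[m]$ and $a<b$ in $\Omega$. Let $L_y$ send the basis vector $(j,a,b)$ to
\[
\sqrt{\tilde y_j(a)\tilde y_j(b)}\,(e_{j,a}-e_{j,b})\in(\R^\Omega)^m .
\]
For $f\in\R^\Omega$ we have $\sum_{a<b}\tilde y_j(a)\tilde y_j(b)(f_a-f_b)^2\le\Var_{y_j}f\le|f|^2$, so $\|L_y\|\le1$. Coordinates with $y_j(a)\le\vartheta$ are not moved by $L_y$. Therefore $y+sL_yu\in Y$ whenever $|u|\le1$ and $0\le s\le\vartheta$.

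Let $Q$ and $Q_F$ be the Hessians in $y$ of $\Psi$ and $F$, pulled back by $L_y$. Thus $Q(u)=Q_F(u)-2\kappa|L_yu|^2$. Put $c=\kappa/\nu$. We claim that
\begin{equation}\label{eq:index}
\text{if $H(y)\ge H_0$, then $Q$ has at least $N+3$ eigenvalues that are at most $-c$.}
\end{equation}
The entries of $Q_F$ with $j=j'$ vanish. For $j\ne j'$, let $f(a,a')$ be the mean of $F_x$ when coordinates $j,j'$ are set to $a,a'$ and the others are drawn from $y$. The squares of the entries in block $(j,j')$ sum to at most
\[
\sum_{a<b}\sum_{a'<b'}y_j(a)y_j(b)y_{j'}(a')y_{j'}(b')\big(f(a,a')-f(a,b')-f(b,a')+f(b,b')\big)^2 .
\]
This is the squared norm of the $\{j,j'\}$-component in the orthogonal (Efron--Stein) decomposition of $F_x$. So the squared Frobenius norm of $Q_F$ is at most $2\Var_yF_x\le m$. Also
\[
\tr Q=-2\kappa\sum_j\sum_{a\ne b}\tilde y_j(a)\tilde y_j(b)\le-2\kappa(H(y)-1).
\]
Suppose that at most $k$ eigenvalues are at most $-c$. Their sum is at least $-\sqrt{km}-2\kappa k$, and the other eigenvalues sum to at least $-c\nu=-\kappa$. Comparing with the trace gives $H(y)<H_0$. This proves \eqref{eq:index}.

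\smallskip
\textbf{Step 3: the descent.}
Let $b$ bound the norms of the second and third derivatives of $\Psi$ in $y$, on $X\times Y$. Put $s_0=\min(\vartheta,c/b)$ and $c'=s_0^2c/(2b)$, and let $\zeta>0$. Given a continuous map $y:X\to Y$, we construct a continuous map $y'$ such that, at every $x$,
\begin{equation}\label{eq:descent}
\Psi(x,y')\le\Psi(x,y)+\zeta,\qquad H(y')\le\max(H_0+1,\,H(y)-c')+\zeta .
\end{equation}

Let $X'=\{x\mid H(y(x))\ge H_0\}$. Let $g_1,g_2\in\R^\nu$ be the gradients of $\Psi$ and $H$, pulled back by $L_{y(x)}$. By \eqref{eq:index}, Lemma \ref{lem:field} applies on $X'$ to
\[
T=Q+b\zeta^{-2}(g_1g_1^\top+g_2g_2^\top).
\]
It yields a continuous unit vector $u$ with $Q(u)\le-c/2$ and $|g_1\cdot u|,|g_2\cdot u|\le\zeta$. The vector $v=L_yu$ satisfies $c/(2b)\le|v|^2\le1$. For $0\le s\le s_0$, Taylor's formula gives
\[
\Psi(x,y+sv)\le\Psi(x,y)+\zeta-\tfrac{c}{4}s^2+\tfrac b6s^3\le\Psi(x,y)+\zeta,\qquad
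H(y+sv)\le H(y)+\zeta-\tfrac{c}{2b}s^2 .
\]
So \eqref{eq:descent} holds with $y'=y+s_0\min(1,H(y)-H_0)v$ on $X'$, and $y'=y$ elsewhere.

Start from $y(x)=\mu_x$, and repeat this $\ceil{m/c'}$ times with $\zeta=1/\ceil{m/c'}$. We obtain a continuous map $y$ with
\[
F(x,y(x))\le2\sqrt m+\kappa m+1\le4\kappa m,\qquad H(y(x))\le H_0+2\le9\kappa m .
\]

\smallskip
\textbf{Step 4: the selection.}
Let $U_\omega$ be the open set of all $x$ with $\omega\in\cf_x$ and $\E_{y(x)}\dist(\omega,\cdot)<15\kappa m$. Given $x$, draw a point from $y(x)$ and let $\omega$ be a nearest point of $\cf_x$. The mean of $\E_{y(x)}\dist(\omega,\cdot)$ is at most $F+H\le13\kappa m$. So the sets $U_\omega$ cover $X$. By the triangle inequality, the jump is at most $30\kappa m$.
\end{proof}

\section{Lower bounds on BM}\label{sec:lower}

Let $\cm(G)$ be the matching complex of a multi-hypergraph $G$. For a complex, let $\eta$ be one plus the least dimension in which its reduced rational homology is non-zero. We use two known results.

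The first is \cite[Theorem 1.3 and Section 5]{ABM}: $\eta(\cm(G))\ge w^*(G)$. Here $w^*(G)$ is the least total weight of a function $\alpha\ge0$ on $G$ with $\sum_{e'}\alpha(e')|e\cap e'|\ge1$ for every edge $e$.

The second is the topological Hall theorem, in the form given in \cite[Section 2]{ABBSZ}. Let $G_1,\dots,G_p$ be hypergraphs, and let $G_K$ be the multiset union of the $G_j$ with $j\in K$. Let $g$ be a non-negative integer function with $g(z+1)\le g(z)+1$. If $\eta(\cm(G_K))\ge g(|K|)$ for all $K\subseteq[p]$, then $g(p)$ of the hypergraphs have pairwise disjoint representatives.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Normalize the balanced weights $f$ to have total $1$. Let $G_j$ be the link of vertex $j$ of the first side. On $G_K$ the weights have total $|K|/p$, and degrees at most $1/n_i$ in the side of size $n_i$. For $\alpha$ as in the definition of $w^*(G_K)$,
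\[
\frac{|K|}p\le\sum_{e'}\alpha(e')\sum_ef(e)|e\cap e'|\le\frac1h\sum_{e'}\alpha(e').
\]
So $\eta(\cm(G_K))\ge|K|h/p$, and we may take $g(z)=\ceil{z\min(1,h/p)}$.
\end{proof}

\section{Intersecting covers}\label{sec:intersecting}

\begin{definition}
A family of closed sets $A_u\subseteq\cp$ is \emph{intersecting} if $u$ is available at every point of $A_u$, and $A_u\cap A_{u'}=\emptyset$ whenever $u$ and $u'$ are disjoint.
\end{definition}

\begin{theorem}\label{thm:skeleton}
There is an absolute constant $\gamma_0\ge1$ with the following property. Let $0<\varepsilon\le\frac12$, let $d\ge d_0(\varepsilon):=\exp\exp(\varepsilon^{-\gamma_0})$, and let $n_1,\dots,n_d$ be arbitrary. Then the union $X$ of the faces of $\cp$ of dimension at most $(1-\varepsilon)d^2$ is covered by an intersecting family.
\end{theorem}

We shall build an array whose rows are bundles. Most of the cakes are used to make almost every two rows share a piece. The remaining pairs of rows are then handled with the help of a few reserved cakes.

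\subsection{Sites and arrays}

Put
\begin{gather*}
\Lambda=\ceil{8/\varepsilon},\quad\ell=\floor{\varepsilon d/8},\quad\beta_0=10^{-6}\varepsilon,\quad\rho=\beta_0^8/2,\\
K=\ceil{1/\rho},\quad R=\ceil{\Lambda/\rho^2},\quad C=\ceil{\exp(\varepsilon^{-\gamma_1})},\quad B=Cd,\quad M=KB,
\end{gather*}
where $\gamma_1$ is a large absolute constant.

\begin{convention}
In this section $O(\cdot)$ hides a factor bounded by a fixed power of $1/\varepsilon$. We write $o(1)$ for a quantity of absolute value at most $e^{O(C)}d^{-c}$, with $c>0$ absolute. We choose $\gamma_0$ after $\gamma_1$, so large that $d\ge e^{O(C^2)}$ wherever this is needed. In particular, every $o(1)$ term is at most $1/C$.
\end{convention}

Divide each cake into $\ceil{d/\Lambda}$ equal \emph{grid intervals}. A \emph{site} of cake $i$ is a pair consisting of a piece index and a grid interval. Let $V_i$ be the set of these sites. The \emph{weight} $w(v)=w_x(v)$ of a site is the length of the intersection of the piece with the grid interval. It is continuous in $x$, and at most $\Lambda/d$. At a point of $X$, the number of sites of positive weight is at most
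\[
(1-\varepsilon)d^2+d\ceil{d/\Lambda}\le(1-\tfrac34\varepsilon)d^2 .
\]
Set aside two \emph{reserves} of $\ell$ cakes each, and let $J$ be the set of the other cakes. Since $|J|\ge(1-\varepsilon/4)d$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:squares}
\sum_{i\in J}\sum_{v\in V_i}w_x(v)^2\ge1\qquad(x\in X).
\end{equation}

An \emph{array} $z$ assigns to every \emph{cell} $(t,i)\in[M]\times[d]$ either a site of $V_i$ or a blank. If $z(t,i)=v$, we say that row $t$ is \emph{at} $v$. Two rows \emph{agree} in cake $i$ if they are at the same site of $V_i$. An array is \emph{supported} at $x$ if all its sites have positive weight at $x$.

\begin{definition}
A \emph{soft array} is a family of continuous functions $y_{t,v}:X\to[0,1]$ such that $\sum_{v\in V_i}y_{t,v}\le1$ for all $t,i$, and $y_{t,v}(x)>0$ only if $w_x(v)>0$. Row $t$ \emph{holds} $v$ at $x$ if $y_{t,v}(x)>\frac23$. Two rows are \emph{linked} at $x$ if they hold a common site.
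\end{definition}

\begin{lemma}\label{lem:soft}
Let $(U_z)$ be a selection of arrays with jump at most $\Gamma$, in which $z$ is supported at every point of $U_z$. There is a soft array such that, whenever $x\in U_z$, row $t$ holds $z(t,i)$ at $x$ for all but at most $3\Gamma$ of the non-blank cells $(t,i)$ of $z$.
\end{lemma}

\begin{proof}
Take a partition of unity $(\varphi_z)$ subordinate to $(U_z)$, and let $y_{t,v}$ be the sum of the $\varphi_z$ for which row $t$ of $z$ is at $v$. For $x\in U_z$, the sum of $1-y_{t,z(t,i)}(x)$ over the non-blank cells is at most $\sum_{z'}\varphi_{z'}(x)\dist(z,z')\le\Gamma$.
\end{proof}

\subsection{From random choices to almost intersecting arrays}

\begin{proposition}\label{prop:almost}
There is a soft array using only the cakes in $J$ such that, at every $x\in X$, at most $2\rho M^2$ pairs of rows are not linked.
\end{proposition}

The proof is a nibble \cite{rodl}, with weights updated in the manner of Kahn \cite{kahn}. It is arranged so that the number of rounds, and the factor by which each round magnifies errors, do not depend on $C$.

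Split the rows into \emph{batches} $T_1,\dots,T_K$ of size $B$. Split $J$ into non-empty \emph{groups} $J_1,\dots,J_R$ of size at most $2d/R$. Let $\sigma_j=\sigma_j(x)$ be proportional to the sum of $w_x(v)^2$ over the sites of $J_j$, scaled so that $\sum_j\sigma_j=1-\rho$. By \eqref{eq:squares},
\begin{equation}\label{eq:sigma}
\sigma_j\le(1-\rho)\sum_{i\in J_j}\sum_{v\in V_i}w(v)^2\le2\Lambda/R\le2\rho^2 .
\end{equation}
Put $q_0=1$ and $q_r=q_{r-1}\exp(-\sigma_r/q_{r-1})$. This is the intended fraction of non-agreeing pairs after $r$ rounds. We have $q_{r-1}-\sigma_r\le q_r\le q_{r-1}-\sigma_r+\sigma_r^2/(2q_{r-1})$, so
\[
q_r\ge\rho\ \text{ for all $r$},\qquad q_R\le2\rho .
\]

At \emph{stage} $(k,r)$, where $1\le k\le K$ and $0\le r\le R$, the batches before $T_k$ have been \emph{treated} in all groups, and $T_k$ has been treated in $J_1,\dots,J_r$. Put $D_0=2R\Lambda C$ and $D=KD_0=O(C)$. An array is \emph{tidy} for this stage if:
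\begin{itemize}
\item all its untreated cells are blank;
\item at most $D_0$ rows of each batch are at any one site;
\item any two rows agree in at most $\sqrt d$ cakes of each group.
\end{itemize}

A \emph{plan} at $x$ consists of numbers $\lambda_t(v)$, for $t\in T_k$ and for the sites $v$ of the groups $J_{r+1},\dots,J_R$. Writing $\pi_t(v)=\lambda_t(v)w_x(v)$, we require that
\[
0\le\lambda_t(v)\le e^{rD},\qquad\sum_{t\in T_k}\lambda_t(v)\le(r+1)B,\qquad\pi_t(V_i)<1 .
\]
The plans at $x$ form a convex set, and a plan at $x$ is also a plan at nearby points.

Given an array $z$ and a plan, let $S_t$ be the set of rows, in batches before that of $t$, which do not agree with $t$ in any cake. Give blanks weight $0$ under both $w$ and $\pi_t$. For $t\in T_k$, a row $s$ of an earlier batch, and $j>r$, put
\[
c_j(t,s)=\sum_{i\in J_j}\pi_t(z(s,i)).
\]
If row $t$ has been treated in $J_j$, put $W_j(t)=\sum_{i\in J_j}w(z(t,i))$. Otherwise, for $t\in T_k$, put $W_j(t)=\sum_{i\in J_j}\sum_{v\in V_i}\pi_t(v)w(v)$. The \emph{defect} is $E_1+E_2+E_3$, where
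\begin{align*}
E_1&=\frac1{B^2}\sum_{t\in T_k}\sum_{s\in S_t}\sum_{j>r}\Big(\frac{\sigma_j}{q_r}-c_j(t,s)\Big)_+,\\
E_2&=\frac1{B^2}\sum_{k'\le k}\Big(\sum_{t\in T_{k'}}|S_t|-q_{r(k')}(k'-1)B^2\Big)_+,\\
E_3&=\frac1B\sum_{t\in T_1\cup\dots\cup T_k}\ \sum_{j=1}^R\big(\sigma_j-W_j(t)\big)_+ .
\end{align*}
Here $r(k)=r$, and $r(k')=R$ for $k'<k$. The defect is continuous in $x$ and convex in the plan.

Erasing one cell of a tidy array destroys at most $D$ agreements. It changes the numbers $c_j(t,s)$ by at most $(R+1)\Lambda C$ in total, and one number $W_j(t)$ by at most $\Lambda/d$. So it changes the defect by $O(1/(Bd))$. Passing through the common part of two tidy arrays $z,z'$, we see that for a fixed $x$ and a fixed plan,
\begin{equation}\label{eq:lip}
\text{the defects of $z$ and $z'$ differ by }O\big(\dist(z,z')/(Bd)\big).
\end{equation}

We first analyze one round at a fixed point $x$.

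\begin{lemma}\label{lem:round}
Let $r<R$ and $\delta\ge1/C$. Let $z$ be tidy for stage $(k,r)$ and supported at $x$, and let $\lambda$ be a plan at $x$ with defect at most $\delta$. Fill the cells $(t,i)\in T_k\times J_{r+1}$ independently, choosing $v\in V_i$ with probability $\pi_t(v)$ and a blank otherwise. With probability at least $\frac12$, erasing $O(\delta Bd)$ cells yields an array that is tidy for stage $(k,r+1)$, is supported at $x$, and has a plan at $x$ with defect $O(\delta)$.
\end{lemma}

\begin{proof}
Call the rows of earlier batches \emph{old}. Put $\theta=\sigma_{r+1}/q_r\le1$. Note that $\pi_t(v)\le e^{RD}\Lambda/d$ for all $t,v$.

\smallskip
\textbf{(a) New weights.}
Fix $t\in T_k$. For an old row $s$, put $c_s=c_{r+1}(t,s)$. Let $\chi_s$ be the indicator that $t$ does not agree with $s$ in any cake of $J_{r+1}$. Then $\E\chi_s\le e^{-c_s}$.

Let $S$ be a set of at most $2D$ old rows, and let $p_i$ be the total $\pi_t$-weight of the sites $z(s,i)$, $s\in S$. The probability that $\chi_s=1$ for all $s\in S$ is $\prod_{i\in J_{r+1}}(1-p_i)$. We have $\sum_ip_i^2=o(1)$. Since two old rows agree in at most $\sqrt d$ cakes of $J_{r+1}$, we also have $\sum_ip_i=\sum_{s\in S}c_s+o(1)$. So this probability is $\exp(-\sum_{s\in S}c_s)+o(1)$. By inclusion--exclusion, any $2D$ of the variables $\chi_s$ are within total variation distance $o(1)$ of independent indicators with means $e^{-c_s}$.

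Put $a_s=\min(c_s,\theta)$. Let $g_s=e^{a_s}$ if $\chi_s=1$. If $\chi_s=0$, let $g_s$ be a constant in $[0,1]$, chosen so that $g_s$ has mean $1$ in the independent model. This is possible because $a_s\le c_s$. For a site $v$ in a group after $J_{r+1}$, define
\[
\xi_t(v)=\prod_{s\text{ old and at }v}g_s\le e^D,\qquad\hat\pi_t(v)=\pi_t(v)\xi_t(v).
\]
The product of at most $2D$ variables $g_s$, with distinct $s$, has mean $1+o(1)$.

Distinct sites of one cake have no row in common. A second moment calculation therefore gives, for every later cake $i$ and every $f:V_i\to[0,1]$,
\begin{equation}\label{eq:cake}
\E\Big|\sum_{v\in V_i}\big(\hat\pi_t(v)-\pi_t(v)\big)f(v)\Big|=o(1).
\end{equation}

Next, fix an old row $s$ and $j>r+1$. The new value of $c_j(t,s)$ is $g_s\hat c$, where $\hat c$ is the sum over $i\in J_j$ of $\pi_t(z(s,i))$ times the product of the $g_{s'}$ over the old rows $s'\ne s$ at $z(s,i)$. For each $i$, at most $D\sqrt d$ indices $i'$ give products that share a factor with this one. Hence $\hat c$ has mean $c_j(t,s)+o(1)$ and variance $o(1)$, and
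\begin{equation}\label{eq:cover}
\E|\hat c-c_j(t,s)|=o(1).
\end{equation}

\smallskip
\textbf{(b) The expected defect.}
Let $E_1',E_2',E_3'$ be the terms of the defect at stage $(k,r+1)$, computed for the filled array and the weights $\hat\pi$. A row $s\in S_t$ remains in $S_t$ exactly when $\chi_s=1$. We have
\[
\E\chi_s\le e^{-a_s}\le e^{-\theta}+(\theta-c_s)_+,\qquad e^{-\theta}/q_{r+1}=1/q_r .
\]
By \eqref{eq:cover}, the term of $E_1'$ belonging to $(t,s,j)$ has mean at most
\[
e^{-a_s}\Big(\frac{\sigma_j}{q_{r+1}}-e^{a_s}c_j(t,s)\Big)_++o(1)
\le\Big(\frac{\sigma_j}{q_r}-c_j(t,s)\Big)_++\frac{\sigma_j}{q_{r+1}}(\theta-c_s)_++o(1).
\]
Here $(\theta-c_s)_+$ is the term of $E_1$ belonging to $(t,s,r+1)$. So $\E E_1'=O(E_1)+o(1)$.

The new value of $\sum_{t\in T_k}|S_t|$ has mean at most $e^{-\theta}\sum_{t\in T_k}|S_t|+B^2E_1$. Its summands are independent, so its standard deviation is at most $M\sqrt B$. Hence $\E E_2'\le E_2+E_1+o(1)$.

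The new value of $W_{r+1}(t)$ has the old value as its mean, and variance at most $\Lambda^2/d$. For $j>r+1$, apply \eqref{eq:cake} with $f=dw/\Lambda$. This gives $\E E_3'\le E_3+o(1)$.

\smallskip
\textbf{(c) Making the weights a plan.}
For $v\in V_i$ of positive weight put
\[
\lambda'_t(v)=\frac{\lambda_t(v)\xi_t(v)}{1/d+\max(1,\hat\pi_t(V_i))},
\]
and put $\lambda_t'(v)=0$ for the other sites. This removes from $\hat\pi_t(V_i)$ a mass of at most $1/d+(\hat\pi_t(V_i)-1)_+$, which has mean $o(1)$ by \eqref{eq:cake}. At most $D$ old rows are at each site, so the expected defect increases by $o(1)$.

The first and third conditions on a plan now hold. For the second, the variables $\xi_t(v)$, $t\in T_k$, are independent, with means $1+o(1)$. By Hoeffding's inequality and a union bound over at most $d^2$ sites, $\sum_t\lambda'_t(v)\le(r+2)B$ for all $v$, with probability $1-o(1)$.

\smallskip
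\textbf{(d) Making the array tidy.}
A row of $T_k$ agrees with any other given row in the cakes of $J_{r+1}$ independently, each time with probability at most $e^{RD}\Lambda/d$. So, with probability $1-o(1)$, no two rows agree in more than $\sqrt d$ of these cakes.

The number of rows of $T_k$ at a site of $J_{r+1}$ is a sum of independent indicators, with mean at most $R\Lambda C=D_0/2$. Erase all the new entries at sites where this number exceeds $D_0$. By Chebyshev's inequality, each cell is erased with probability at most $2/D_0\le1/C$. Each erasure destroys at most $D$ agreements with old rows, and so increases the defect by $O(1/(Bd))$.

Thus the expected number of erased cells is at most $Bd/C$, and the expected final defect is $O(\delta)$. The array is supported at $x$ almost surely. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:almost}]
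Call an array \emph{$\delta$-good} at $x$, for a given stage, if it is tidy, is supported at $x$, and has a plan at $x$ with defect less than $\delta$. This is an open condition on $x$. Say that a stage \emph{achieves} $\delta$ if the $\delta$-good arrays have a selection with jump at most $\delta Bd$.

Stage $(1,0)$ achieves $C^{-1/4}$. Indeed, by \eqref{eq:sigma}, the blank array with the plan $\lambda\equiv1-1/d$ has defect $0$. We show that if a stage achieves $\delta\ge C^{-1/4}$, then the next stage achieves $O(\delta)$.

To pass from $(k,R)$ to $(k+1,0)$, keep the selection and use the plan $\lambda\equiv1-1/d$. The new terms of $E_2$ and $E_3$ vanish. Since $c_j(t,s)=(1-1/d)W_j(s)$, the new $E_1$ is at most $E_3+K/d$.

To pass from $(k,r)$ to $(k,r+1)$, let $(U_z)$ be the given selection. Every point has a neighborhood, contained in some $U_{z_a}$, on which a fixed plan $\lambda^a$ gives $z_a$ defect less than $\delta$. Patch, and put $\lambda^x=\sum_a\varphi_a(x)\lambda^a$. This is a plan at $x$, and it is continuous in $x$. By \eqref{eq:lip} and convexity, it gives defect $O(\delta)$ to \emph{every} $z$ with $x\in U_z$.

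Let $\mu_x$ be the product distribution on fillings $\omega$ of $T_k\times J_{r+1}$ defined by $\lambda^x$. For a suitable $L=O(1)$, call $(z,\omega,z')$ a \emph{step} at $x$ if $x\in U_z$, the array $z'$ is $L\delta$-good at $x$ for stage $(k,r+1)$, and $\dist(z',z\cup\omega)\le L\delta Bd$. Let $\cf_x$ be the set of fillings that occur in a step at $x$. This is an open family, and $\mu_x(\cf_x)\ge\frac12$ by Lemma \ref{lem:round}. Theorem \ref{thm:selection} gives a selection $(U'_\omega)$ from it, with jump at most
\[
30(d^2)^{1/4}(Bd)^{3/4}=30C^{-1/4}Bd\le30\delta Bd .
\]
Let $U''_{z'}$ be the set of all $x$ for which there is a step $(z,\omega,z')$ at $x$ with $x\in U'_\omega$. These sets form a selection of $L\delta$-good arrays, with jump at most $(2L+31)\delta Bd$.

There are $K(R+1)=O(1)$ stages, so the last one achieves $\delta=e^{O(1)}C^{-1/4}$. Apply Lemma \ref{lem:soft} to its selection, and let $x\in U_z$. There are at most $M^2/(2K)$ pairs of rows inside batches. By the bound on $E_2$, at most $q_RM^2/2+\delta B^2$ other pairs do not agree in $z$. The cells that are not held destroy at most $3\delta BdD=O(\delta)B^2$ agreements. In all, at most $(\frac32\rho+O(\delta))M^2$ pairs are not linked. This is at most $2\rho M^2$ if $\gamma_1$ is large enough.
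\end{proof}

\subsection{From almost intersecting arrays to intersecting covers}

We now allow a row to be withdrawn from use at some partitions. A \emph{state} consists of a soft array and open sets $Z_t\subseteq X$, $t\in[M]$. Row $t$ is \emph{retired} at the points of $Z_t$. Let $G_x$ be the graph whose edges are the pairs of rows that are not linked at $x$, and neither of which is retired at $x$. Being linked and being retired are open conditions, so $G_{x'}\subseteq G_x$ for all $x'$ near $x$.

A state has \emph{type} $(\beta,\alpha)$ if, for every $x$, the graph $G_x$ has at most $\beta^8M^2$ edges and $x$ lies in at most $\alpha M$ of the closures $\overline{Z_t}$. Proposition \ref{prop:almost} provides a state of type $(\beta_0,0)$.

\begin{lemma}\label{lem:retire}
By enlarging the sets $Z_t$, a state of type $(\beta,\alpha)$ can be turned into one of type $(\beta,\alpha+2\beta)$ in which all degrees in all the graphs $G_x$ are at most $\beta^7M$.
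\end{lemma}

\begin{proof}
Patch the graphs $G_{x_a}$, each on a neighborhood where it contains $G_x$. Put $f_t(x)=\sum_a\varphi_a(x)\deg_{G_{x_a}}(t)$. Then $f_t(x)\ge\deg_{G_x}(t)$ and $\sum_tf_t\le2\beta^8M^2$. Add the set $\{f_t>\beta^7M\}$ to $Z_t$.
\end{proof}

\begin{lemma}\label{lem:halve}
Suppose that a state has type $(\beta,\alpha)$ and degrees at most $\beta^7M$, where $\beta\le\beta_0$ and $\beta^7M>\beta d$. Then the soft array can be extended to $\ceil{\beta d}$ unused cakes so as to give a state of type $(2^{-1/8}\beta,\alpha)$.
\end{lemma}

\begin{proof}
Put $E=\beta^8M^2$, $b=\ceil{400\beta^6M/d}$, $m_0=\ceil{E/b^2}$ and $m=3m_0$. By hypothesis $b\le401\beta^6M/d$. Consequently
\[
(d^2/m)^{1/4}\le16\beta,\qquad mb^2\le6E .
\]
By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a graph on $M$ vertices with more than $bM^{2-1/b}$ edges contains $K_{b,b}$. As $b=O(C)$ and $1/\beta=O(C)$, we have $bM^{2-1/b}<E/20$. So every $G_x$ contains at most $m_0$ edge-disjoint copies of $K_{b,b}$ that cover all but $E/20$ of its edges. Each row lies in at most $\beta^7M/b$ of them. Patch these collections of copies, using neighborhoods on which $G_x\subseteq G_{x_a}$.

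A random \emph{token} at $x$ is drawn as follows. Choose $a$ with probability $\varphi_a(x)$. Choose each copy in collection $a$ with probability $1/m_0$; with the remaining probability the token is empty. A non-empty token also receives a uniformly random new cake $i$, and a site $v\in V_i$ with probability $w_x(v)$. Let $\mu_x$ be the law of $m$ independent tokens.

A sequence $\omega$ of tokens defines an array $z_\omega$. If exactly one token with cake $i$ contains row $t$, then $z_\omega(t,i)$ is the site of that token. All other cells are blank. An edge is \emph{served} if it belongs to the copy of some token, and both of its ends have non-blank cells in the cake of that token. Let $\cf_x$ consist of those $\omega$ whose sites all have positive weight at $x$, and which serve all but at most $0.3E$ edges of $G_x$. This is an open family.

Fix an edge $e$ of $G_x$. A token contains $e$ with probability $(1-f_e)/m_0$, where $f_e\in[0,1]$ and $\sum_ef_e\le E/20$. So the probability that no token contains $e$ is at most $e^{-3(1-f_e)}\le f_e+e^{-3}$. The probability that one token contains $e$, and another token with the same cake contains an end of $e$, is at most
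\[
m^2\cdot\frac1{m_0}\cdot\frac{2\beta^7M}{bm_0}\cdot\frac1{\beta d}\le0.045 .
\]
The expected number of unserved edges is thus at most $0.15E$, and $\mu_x(\cf_x)\ge\frac12$.

Theorem \ref{thm:selection} gives a selection with jump at most $480\beta m$. Changing one token changes at most $4b$ cells, so the arrays $z_\omega$ form a selection with jump at most $1920\beta mb$. Apply Lemma \ref{lem:soft}. Each cell is used by at most $b$ served edges. So at most $5760\beta mb^2\le0.2E$ served edges fail to be linked, and at most $E/2$ edges remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skeleton}]
Start with a state of type $(\beta_0,0)$. Apply Lemmas \ref{lem:retire} and \ref{lem:halve} alternately, stopping after Lemma \ref{lem:retire} once $\beta^7M\le\beta d$. There are $O(\log C)$ iterations, and the successive values of $\beta$ sum to at most $13\beta_0$. So the first reserve contains enough cakes. At the end all degrees are at most $\beta_0d\le\ell/10$, and every $x$ lies in at most $M/2$ of the sets $\overline{Z_t}$.

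Now we use the second reserve. Choose a subset $I_t$ of its cakes for each row $t$, with $|I_s\setminus I_t|\ge\ell/5$ for all $s\ne t$. Random subsets have this property, by Chernoff's inequality. For each $t$ and $i\in I_t$ choose a closed \emph{test interval} of positive length inside the first grid interval of cake $i$, so that all the test intervals are disjoint. For $v\in V_i$, let $y_{t,v}(x)$ be the proportion of this test interval that lies in the site $v$. For the other cakes of the second reserve put $y_{t,v}=0$.

A partition in $X$ has at most $d^2$ distinct interior cut points. Hence the functions
\[
f_t=\sum_{i\in I_t}\big(1-\max_{v\in V_i}y_{t,v}\big)
\]
sum to at most $d^2$. Add the set $\{f_t>\ell/30\}$ to $Z_t$. Since $30d^2/\ell\le M/4$, every $x$ still lies outside some $\overline{Z_t}$. A row $s$ that is not retired holds a site in all but at most $\ell/10$ of the cakes in $I_s$.

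For a row $t$ and a bundle $u$, let $O_{t,u}$ be the set of all $x\in X$ such that:
\begin{enumerate}
\item $x\notin\overline{Z_t}$, and $u$ is available at $x$;
\item every site $v\in V_i$ with $y_{t,v}(x)\ge\frac23$ belongs to piece $u_i$;
\item every neighbor of $t$ in $G_x$ holds a site belonging to one of the pieces of $u$.
\end{enumerate}
All three conditions are open.

These sets cover $X$. Given $x$, take $t$ with $x\notin\overline{Z_t}$. It has at most $\ell/10$ neighbors $s$, and each of them holds a site in at least $\ell/10$ cakes of $I_s\setminus I_t$. Assign distinct such cakes to the neighbors greedily, and choose $u$ in these cakes to satisfy (3). Condition (2) concerns only other cakes, and prescribes at most one piece in each, which is non-empty. Complete $u$ with arbitrary non-empty pieces.

Suppose that $x\in O_{t,u}\cap O_{s,u'}$. If $s=t$, or if $s$ and $t$ are linked at $x$, then they hold a common site, and $u,u'$ share a piece by (2). Otherwise $st$ is an edge of $G_x$, and $u,u'$ share a piece by (3) for $t$ and (2) for $s$. So shrinking the open cover $(\bigcup_tO_{t,u})_u$ gives the required family.
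\end{proof}

\section{Upper bounds on AD}\label{sec:upper}

\begin{notation}
Write $(n_1,\dots,n_d)\to m$ if $\cp$ is covered by the union of $m$ intersecting families $(A^j_u)_u$, $j\in[m]$.
\end{notation}

In this case the sets $\bigcup_jA^j_u$ form a KKM cover, in which no $m+1$ pairwise disjoint bundles are accepted at the same partition. Giving this cover to every player shows that $\ad(p;n_1,\dots,n_d)\le m$ for all $p$.

\begin{proposition}\label{prop:cuts}
If $d\ge d_0(\varepsilon)$ and $\sum_i(n_i-1)\le(1-\varepsilon)md^2$, then $(n_1,\dots,n_d)\to m$.
\end{proposition}

\begin{proof}
Divide every cake into $m$ equal segments. Let $r_j(x)\in\cp$ be the partition that $x$ induces on the $j$-th segments, rescaled to length $1$. The map $r_j$ is continuous, and a bundle available at $r_j(x)$ is available at $x$. The dimension of the smallest face containing $r_j(x)$ is the number of distinct cut points inside the $j$-th segments. For some $j$ this is at most $(1-\varepsilon)d^2$. So we may take $A^j_u=r_j^{-1}(A_u)$, with $(A_u)$ from Theorem \ref{thm:skeleton}.
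\end{proof}

Proposition \ref{prop:cuts} is efficient when the numbers $n_i$ are nearly equal. To treat the general case, we let a set of cakes imitate a single cake with fewer pieces.

\begin{lemma}\label{lem:compose}\hfill
\begin{enumerate}
\item The relation $(n_1,\dots,n_d)\to m$ is preserved by decreasing an $n_i$, and by adding a cake.
\item If $(n_1,\dots,n_g)\to k$ and $(k,n_{g+1},\dots,n_d)\to m$, then $(n_1,\dots,n_d)\to m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) To decrease $n_i$, restrict to a face. In an added cake, always take a longest piece.

(2) Thicken the two covers to open sets $O^j_u$, $j\in[k]$, and $\tilde O^c_{(j,v)}$, $c\in[m]$, preserving availability and the intersection patterns. Let $f=(f_1,\dots,f_k)$ be a partition of unity subordinate to the sets $\bigcup_uO^j_u$. We regard $f$ as a map to $\Delta_{k-1}$. For the bundle $(u,v)$ and $c\in[m]$, take the open set
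\[
\{(x,x')\mid x\in O^j_u\text{ and }(f(x),x')\in\tilde O^c_{(j,v)}\text{ for some }j\}.
\]
These sets cover, because $(f(x),x')\in\tilde O^c_{(j,v)}$ implies $f_j(x)>0$. Suppose that the sets of $(u,v)$ and $(u',v')$ with the same $c$ meet, with witnesses $j$ and $j'$. Then either $v$ and $v'$ share a piece, or $j=j'$, in which case $u$ and $u'$ share a piece. Shrink to a closed cover.
\end{proof}

\begin{theorem*}[Theorem \ref{thm:main}]
If $0<\varepsilon\le\frac12$ and $n_i\ge h\exp\exp(\varepsilon^{-\gamma})$ for every $i$, then $\ad(p;n_1,\dots,n_d)\le\min(p,\ceil{(1+\varepsilon)h})$.
\end{theorem*}

\begin{proof}
Take $\gamma=8\gamma_0$ and $m=\ceil{(1+\varepsilon)h}$. We prove that $(n_1,\dots,n_d)\to m$. If $h<\frac14$, multiply all the $n_i$ by $\floor{1/(2h)}$. This changes neither $m$ nor the ratios $n_i/h$. So by Lemma \ref{lem:compose}(1) we may assume that $h\ge\frac14$.

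For $j\ge0$ put
\[
\varepsilon_j=2^{-j}\varepsilon/40,\qquad y_j=d_0(\varepsilon_j),\qquad k_j=\ceil{y_jh}.
\]
By hypothesis, $n_i\ge k_1$ for all $i$. Write $z=\varepsilon_j^{-\gamma_0}\ge80^{\gamma_0}$. Then $\log y_j=e^z$ and $\log y_{j+2}\le e^{z^2}$, and we have
\begin{equation}\label{eq:growth}
y_{j+1}\ge2y_j^2,\qquad4\log y_{j+2}\le\varepsilon_j^2y_j .
\end{equation}

Call the number of pieces of a cake its \emph{size}, and the reciprocal its \emph{mass}. The total mass is $1/h$. We modify the list of cakes in steps, numbered from a large $j$ down to $0$. Before step $j$ all sizes lie in $[k_1,k_{j+2}]$.

In step $j$, divide the cakes of size at least $k_{j+1}$ into at most $2\varepsilon_j^{-1}\log y_{j+2}$ classes, so that sizes in a class differ by a factor of at most $1+\varepsilon_j$. Consider a class with largest size $n$, and put
\[
g=\ceil{\frac{n}{(1-\varepsilon_j)k_j}}\ge\frac{k_{j+1}}{k_j}\ge y_j .
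\]
Split the class into sets of $g$ cakes, and discard the fewer than $g$ cakes left over. By Proposition \ref{prop:cuts}, each of these sets is in the relation $\to k_j$. Replace it by one cake of size $k_j$.

A set of $g$ cakes in the class has mass between $1/k_j$ and $(1+4\varepsilon_j)/k_j$. So the replacements decrease the total mass, by at most $4\varepsilon_j/h$. The discarded mass is at most $2/(y_jh)$ in each class, and by \eqref{eq:growth} at most $\varepsilon_j/h$ in all.

After step $0$ we have $d'$ cakes of size $k_0$, where
\[
\frac{d'}{k_0}\ge\frac1h\Big(1-5\sum_{j\ge0}\varepsilon_j\Big)=\frac{1-\varepsilon/4}{h}.
\]
Hence $d'\ge y_0/2\ge d_0(2\varepsilon_0)$ and $k_0\le(1-2\varepsilon_0)md'$. By Proposition \ref{prop:cuts}, the final list is in the relation $\to m$. Lemma \ref{lem:compose} now lets us undo the steps one at a time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
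The lower bounds are Proposition \ref{prop:lower} and \eqref{eq:bmad}.

(1) Apply Theorem \ref{thm:main} with $\varepsilon=\frac12$. If its hypothesis fails, use the trivial bound $\ad\le\min_in_i<h\exp\exp(2^\gamma)$.

(2) Here $n_i/h=d$.

(3) Take $p=n$ and $d=n-1$. Then $h=n/(n-1)$, and $\ceil h=\ceil{3h/2}=2$ for large $n$.
\end{proof}

\begin{remark}
Our preferences need not come from families of $d$-intervals. So Theorem \ref{thm:main} does not give an upper bound on the function $\textsc{im}$ of \cite{ABBSZ}.
\end{remark}

\begin{question}
Does Theorem \ref{thm:main} hold with a polynomial in $1/\varepsilon$ in place of the double exponential?
\end{question}

\section{An application: covering shifts}\label{sec:shifts}

\begin{proof}[Proof of Theorem \ref{thm:shifts}]
Let $\cp=(\Delta_{n-1})^d$, $L=\floor{(1-\varepsilon)(n-1)\ln d}$ and $M=10^8nd^4$. For $x\in\cp$, let $w_{x,i}$ be the probability distribution on the shifts of day $i$ for which $w_{x,i}(a)$ is proportional to
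\[
\Big(\min_bx_i(b)+\frac1{2n}-x_i(a)\Big)_+ .
\]
It is continuous in $x$. Let $\mu_x$ be the law of an array in $[n]^{M\times d}$ with independent entries, those of column $i$ being drawn from $w_{x,i}$. Let $\cf_x$ consist of the arrays whose entries all have positive probability, and in which any $L$ rows leave more than $L$ shifts uncovered. This is an open family.

By convexity, the expected number of shifts missed by $L$ given rows is at least $dn(1-1/n)^L\ge nd^\varepsilon$, which exceeds $2L$. The indicators of the missed shifts are negatively associated, so Chernoff's inequality applies to them \cite{DR}. The probability that at most $L$ shifts are missed is therefore at most $\exp(-nd^\varepsilon/8)$. The number of sets of $L$ rows is at most $(eM/L)^L\le\exp(cn\ln^2d)$, with $c$ absolute. So $\mu_x(\cf_x)\ge\frac12$ for large $d$.

Theorem \ref{thm:selection} gives a selection with jump at most $30(nd)^{1/4}(Md)^{3/4}<M/2$. Let $(\varphi_z)$ be a partition of unity subordinate to it, and let $z_t$ denote row $t$ of $z$. Put
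\[
O_{t,u}=\Big\{x\ \Big|\ \sum_z\varphi_z(x)\dist(z_t,u)<\tfrac12\Big\}.
\]
If $x\in U_{z'}$, then $x\in O_{t,z'_t}$ for some $t$, by averaging over the rows. So these open sets cover $\cp$. If $x\in O_{t,u}$, then the arrays with $z_t=u$ carry more than half of the weight $\varphi_z(x)$. Hence $u$ is determined by $x$ and $t$, and $w_{x,i}(u_i)>0$ for all $i$.

Suppose that $x\in O_{t_j,u^j}$ for distinct bundles $u^1,\dots,u^q$, with $q\le L$. By averaging, some $z\in\cf_x$ has $\sum_j\dist(z_{t_j},u^j)\le L/2$. The rows $z_{t_j}$ miss more than $L$ shifts, so the bundles $u^j$ miss some shift.

Shrink the cover $(\bigcup_tO_{t,u})_u$ to a closed cover $(A_u)$. Declare $u$ acceptable at $x$ in the following two cases:
\begin{itemize}
\item all shifts have length at least $1/(2n)$, and $x\in A_u$;
\item some shift has length at most $1/(2n)$, and $u$ consists of a shortest shift of every day.
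\end{itemize}
The preference sets are closed, some bundle is always acceptable, and empty shifts are taken wherever they exist.

If all shifts are longer than $1/(2n)$, we have shown that $L$ acceptable bundles cannot cover them. Otherwise, take a day with a shift of length at most $1/(2n)$. Its longest shift has length at least $1/n$. This shift is not a shortest one, and it has probability $0$ under $w_{x,i}$. So no acceptable bundle contains it.
\end{proof}

\begin{question}
Can the jump in Theorem \ref{thm:selection} be reduced to an absolute constant times $\sqrt{Nm}$?
\end{question}

\appendix
\section{Notation summary}

\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$p$ & number of players & $d$ & number of cakes\\
\hline
$n_i$ & number of pieces of cake $i$ & $h$ & $(\sum_i1/n_i)^{-1}$\\
\hline
$\cp$ & polytope of partitions & $u$ & a bundle\\
\hline
$V_i$ & sites of cake $i$ & $w_x(v)$ & length of site $v$ at $x$\\
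\hline
$M$ & number of rows & $B$ & rows in a batch\\
\hline
$K$ & number of batches & $R$ & number of groups of cakes\\
\hline
$\pi_t$ & planned distribution of row $t$ & $G_x$ & graph of unlinked pairs\\
\hline
\end{tabular}
\end{center}

\end{document}
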